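\documentclass[reprint,pra]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,physics}
\usepackage[hidelinks]{hyperref}

\begin{document}

\title{Static entanglement swapping at the no-cloning loss limit using a sparse logical photon encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logical Bell state measurements allow photonic repeaters and fusion-based quantum computers to operate despite photon losses. The no-cloning theorem caps the tolerable loss at 50\%. When both logical qubits are lossy, the linear-optical protocols known to reach this value need feed-forward, and the best threshold reported without it is 38.2\%. Here, we prove that a static protocol reaches 50\%. It uses one balanced beam splitter, two click detectors and no ancillary photons. The logical qubits are encoded in a parity code whose blocks are mostly vacuum, and which two matter qubits can emit deterministically. At every loss rate below 50\%, the protocol also corrects a nonzero rate of depolarization, mode mismatch and dark counts. With an outer code, it reaches an error $\epsilon$ with $O(\log(1/\epsilon))$ photons and modes.
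\end{abstract}
\maketitle

\section{Introduction}

Photonic quantum technologies build large entangled systems by joining small ones, and the joining operation is the Bell state measurement (BSM). It swaps entanglement in all-photonic quantum repeaters (QRs)~\cite{Azuma2015,Ewert2016} and connects the resource states of a fusion-based quantum computer~\cite{Bartolucci2023}.

Two obstacles stand in its way. A linear-optical BSM without ancillas succeeds at most half of the time~\cite{Calsamiglia2001}, and each photon is only detected with some probability $\eta<1$. Ancillary photons help with the first obstacle~\cite{Grice2011}, while a logical encoding can remove both. A family of logical BSMs is then characterized by its threshold, the value of $\eta$ above which its error can be made arbitrarily small. For locally encoded qubits, no threshold lies below the no-cloning value $1/2$~\cite{Hilaire2023}.

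Hilaire, Barnes, Economou and Grosshans~\cite{Hilaire2021} introduced two logical BSMs on tree graph states and located their thresholds numerically. Their static protocol, which uses a fixed optical circuit, requires $\eta>\sqrt{2/3}$, i.e., less than 18.4\% loss. Their dynamic protocol works for $\eta>1/2$, but has to switch the measurement of each photon according to earlier detections. Later adaptive protocols reach the same value~\cite{Hilaire2023,Bell2023}.

Static protocols need neither delay lines nor fast switches at the measurement node, but their thresholds have remained worse. The quantum parity code~\cite{Ralph2005} can be measured statically for $\eta>1/\sqrt2$, i.e., up to 29.3\% loss~\cite{Ewert2016,Ewert2017}. This is the limit when a two-photon BSM that loses a photon is treated as giving no information~\cite{Lee2019,Hilaire2023}. Bartolucci \emph{et al.}~\cite{Bartolucci2025} announced that using the surviving photon improves the threshold to $\eta>(\sqrt5-1)/2$, i.e., 38.2\% loss. To our knowledge, this is the best static threshold reported so far. Recent work has also characterized optimal lossless strategies~\cite{Reiss2026,Goodenough2026}, designed a static BSM for rotation-symmetric cat codes~\cite{Oe2026}, and demonstrated a small static logical BSM~\cite{Kumar2026}.

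In this paper, we close the gap between static and dynamic protocols. We give a static logical BSM whose error can be made arbitrarily small for every $\eta>1/2$, and we prove that it is error-correcting throughout this range.

The protocol combines two known ideas. The first is the static measurement of the parity code by Ewert, Bergmann and van Loock~\cite{Ewert2016}. The second is single-photon interference between weakly excited sources, which underlies heralded entanglement generation~\cite{Cabrillo1999,Duan2001} and twin-field key distribution~\cite{Lucamarini2018}. Those schemes discard most of their attempts. Here, the weak excitations are blocks of $m$ photons, all the attempts belong to one codeword, and nothing is postselected.

The paper proceeds as follows. Section~\ref{sec_BSM} describes the physical measurement, and Sec.~\ref{sec_logical} defines the encoding and the protocol. In Sec.~\ref{sec_correcting}, we derive the thresholds for losses and errors. Section~\ref{sec_perf} discusses the resources and the limitations.

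\section{Two-mode Bell state measurement}
\label{sec_BSM}

A BSM returns the eigenvalues $x,z=\pm1$ of $XX'$ and $ZZ'$, where a prime marks the second party. We write $\ket{B_{xz}}$ for the corresponding Bell state. Every mode of both parties crosses a pure-loss channel of transmission $\eta$, which includes the detector efficiency. Photons are thus lost independently, as in Ref.~\cite{Hilaire2021}. A protocol is \emph{static} if it consists of a fixed passive circuit and photodetectors, followed by classical processing.

We use single-rail qubits, for which $\ket0$ is the vacuum and $\ket1$ is one photon. A mode $a$ and its counterpart $a'$ form a \emph{site}. They are mixed on a balanced beam splitter, with outputs
\begin{equation}
 d_\pm=(a\pm a')/\sqrt2
\end{equation}
monitored by detectors $D_\pm$. We record $s=\pm1$ if $D_\pm$ alone fires, and $s=0$ otherwise. The state $(\ket{10}\pm\ket{01})/\sqrt2$ sends its photon to $D_\pm$. Identifying it takes one detected photon, whereas a dual-rail BSM takes two.

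We now group $m$ modes of a party into a \emph{block}, which is either empty, $\ket\circ=\ket0^{\otimes m}$, or filled, $\ket\bullet=\ket1^{\otimes m}$. Suppose that the $m$ sites of a block are in the state
\begin{equation}
 (\ket{\bullet\circ}+x\ket{\circ\bullet})/\sqrt2 .
 \label{eq_block_bell}
\end{equation}
The amplitude for detecting all $m$ photons, with signs $s_1,\dots,s_m$, is
\begin{equation}
 \frac{1}{\sqrt2}\left(\frac\eta2\right)^{m/2}\Big(1+x\prod_{i=1}^m s_i\Big).
 \label{eq_amplitude}
\end{equation}
There are therefore three possible results. With probability $\eta^m$, the measurement is \emph{complete}: all photons are detected and $\prod_is_i=x$. With probability $(1-\eta)^m$, it is \emph{failed}: no photon is detected and the block looks empty. Otherwise it is \emph{partial}, and only shows that the block was occupied.

For large $m$, complete results are much more frequent than failed ones precisely when $\eta>1/2$. The difficulty is the input $\ket{\bullet\bullet}$, which after loss can imitate the state~\eqref{eq_block_bell}. Our encoding makes this input rare.

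\section{Logical Bell state measurements}
\label{sec_logical}

A logical qubit consists of $N$ blocks. For a filling probability $0<p\le1/2$, let
\begin{equation}
 \ket{\phi_\pm}=\sqrt{1-p}\,\ket\circ\pm\sqrt p\,\ket\bullet .
\end{equation}
The logical states are the normalized components of $\ket{\phi_+}^{\otimes N}$ with an even and an odd number of filled blocks:
\begin{equation}
 \ket{\phi_\pm}^{\otimes N}=A_0\ket{0_L}\pm A_1\ket{1_L},
 \label{eq_code}
\end{equation}
with $A_{0}^2=(1+\lambda)/2$, $A_{1}^2=(1-\lambda)/2$ and $\lambda=(1-2p)^N$. For $p=1/2$, this is the parity code on single-rail qubits, whose $2\times2$ instance is an amplitude-damping code of Ref.~\cite{Leung1997}. We are interested in the sparse regime $p\ll1\ll Np$. There, $Z_L$ is the parity of the number of filled blocks, and the eigenstates of $X_L$ are very close to $\ket{\phi_\pm}^{\otimes N}$, much as in a cat code~\cite{Cochrane1999}. Two matter qubits can emit these states deterministically (Appendix~\ref{app_generation}).

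In the protocol, every site is measured as in Sec.~\ref{sec_BSM}. If the modes are time bins, the same beam splitter and the same two detectors serve all the sites. Let $k_j\in\{0,1,2\}$ be the number of parties that filled block $j$. The detection record is processed as follows.
\begin{itemize}
 \item We estimate $k_j$ by $\hat k_j=0$ if no detector fires in block $j$, and by $\hat k_j=1$ otherwise. If the detectors happen to resolve photon numbers and some site of the block registers two photons, we set $\hat k_j=2$ instead.
 \item Block $j$ casts the vote $W_j=\prod_{i=1}^m s_{j,i}$ if $\hat k_j=1$, and $W_j=0$ otherwise.
\end{itemize}
The logical outcomes are
\begin{equation}
 z=(-1)^{\sum_j\hat k_j},\qquad x=\operatorname{sign}\sum_jW_j,
 \label{eq_decoder}
\end{equation}
with $x=+1$ in case of a tie.

The protocol always gives an answer. We define its error as
\begin{equation}
 \epsilon=1-\frac14\sum_{x,z}\mathrm{Pr}\big[\text{output }(x,z)\,\big|\,\text{input }\ket{B_{xz}}_L\big].
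 \label{eq_eps}
\end{equation}
The error on any one Bell state is at most $4\epsilon$. If the logical qubits are maximally entangled with reference qubits $R$ and $R'$, then $\epsilon$ is also the mean infidelity of the Bell pair swapped onto $RR'$ (Appendix~\ref{app_encoding}).

\section{Correcting losses and errors in logical Bell state measurements}
\label{sec_correcting}

We bound $\epsilon$ through its expression as an infidelity. Appendix~\ref{app_encoding} shows that, at the cost of adding $\lambda$ to the bound, we may give each party the state
\begin{equation}
 |\tilde\Omega\rangle=\frac{1}{\sqrt2}\sum_{\sigma=\pm}\ket\sigma_R\ket{\phi_\sigma}^{\otimes N}.
 \label{eq_omega}
\end{equation}
In this state, the blocks are filled independently with probability $p$, and $Z_R$ equals the parity of the number of filled blocks. A measurement of $X_R$ with outcome $\sigma$ leaves the product state $\ket{\phi_\sigma}^{\otimes N}$.

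\paragraph*{Photon losses}
Loss, beam splitters and photodetection are insensitive to a common phase shift of the $2m$ modes of block $j$. The measurement thus commutes with the photon number $mk_j$ entering that block, and we may treat the $k_j$ as having been measured beforehand. They are independent, and take the values $0$, $1$, $2$ with probabilities $(1-p)^2$, $2p(1-p)$, $p^2$.

A block with $k_j=0$ is always identified correctly. A block with $k_j=1$ is misidentified with probability $(1-\eta)^m$. A block with $k_j=2$ is misidentified with probability
\begin{equation}
 \zeta=\begin{cases}1&\text{for click detectors},\\ (1-\eta^2)^m&\text{for number-resolving detectors}.\end{cases}
\end{equation}
Let $\mathcal G$ be the event that $\hat k_j=k_j$ for all $j$, and that at least one block with $k_j=1$ gives a complete result. By the union bound,
\begin{multline}
 1-\mathrm{Pr}[\mathcal G]\le N\big[2p(1-\eta)^m+\zeta p^2\big]\\+\big[1-2p(1-p)\eta^m\big]^N .
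\end{multline}

Given $\mathcal G$, both outcomes are correct. Indeed, if the references are measured in the $Z$ basis, then $Z_RZ_{R'}=(-1)^{\sum_jk_j}=z$. If they are measured in the $X$ basis, with outcomes $\sigma$ and $\sigma'$, then each block with $k_j=1$ is in the state~\eqref{eq_block_bell} with sign $\sigma\sigma'$. Only these blocks vote, and at least one of them does. By Eq.~\eqref{eq_amplitude}, every nonzero vote equals $\sigma\sigma'$, so $X_RX_{R'}=x$. The references are therefore in the state $\ket{B_{xz}}$.

Adding $\lambda\le e^{-2Np}$, we obtain, for all $m$, $N$ and $p$,
\begin{multline}
 \epsilon\le Np\big[2(1-\eta)^m+\zeta p\big]\\+e^{-2Np(1-p)\eta^m}+e^{-2Np}.
 \label{eq_main}
\end{multline}
For $1/2<\eta<1$, we choose
\begin{equation}
 p=(1-\eta)^m,\qquad N=\left\lceil\frac{m}{p\,\eta^m}\right\rceil .
 \label{eq_choice}
\end{equation}
Then $p\le1/2$ and $m\le Np\,\eta^m\le2m$. Even with click detectors, Eq.~\eqref{eq_main} gives
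\begin{equation}
 \epsilon\le6m\left(\frac{1-\eta}{\eta}\right)^m+2e^{-m}\xrightarrow[m\to\infty]{}0 .
 \label{eq_threshold}
\end{equation}
This is our main result: \emph{a static linear-optical logical BSM achieves an arbitrarily small error for every $\eta>1/2$.}

The bound~\eqref{eq_main} decreases with $\eta$, so a code designed for one value also works at any higher one. If the two arms have different transmissions, a fixed attenuator on the better arm equalizes them. The protocol thus covers the whole region $\min(\eta,\eta')>1/2$. Outside this region, every encoding and every measurement has $\epsilon\ge1/4$ (Appendix~\ref{app_bounds}).

\paragraph*{Errors}
We now add three independent imperfections. Before the loss, each single-rail qubit undergoes an $X$, $Y$ or $Z$ error, each with probability $\mathcal E/2$, where $\mathcal E<1/2$. This is the depolarizing channel of Ref.~\cite{Hilaire2021}, applied to every mode, including the empty ones. The wave packets of the two parties have an overlap $0<v\le1$. Each detector has a dark count with probability $\nu<1$ at each site.

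We keep click detectors and change only one step of the decoder: we set $\hat k_j=1$ if at least $\theta m$ sites of block $j$ show a click, and $\hat k_j=0$ otherwise. The analysis depends on three numbers,
\begin{equation}
 \begin{aligned}
 c_0&=1-(1-\nu)^2(1-\eta\mathcal E)^2,\\
 c_1&=1-(1-\nu)^2(1-\eta\mathcal E)(1-\eta+\eta\mathcal E),\\
 g&=\eta v(1-\nu)(1-2\mathcal E)^2 .
 \end{aligned}
 \label{eq_site}
\end{equation}
Here, $c_k$ is the click probability of a site in a block with $k_j=k$, and $g$ is the interference contrast of a site. Let $D(\theta\|c)=\theta\ln\frac\theta c+(1-\theta)\ln\frac{1-\theta}{1-c}$, with $D(\theta\|0)=D(\theta\|1)=\infty$. In Appendix~\ref{app_error}, we prove that $\epsilon$ can be made arbitrarily small whenever some $\theta\in(c_0,c_1)$ satisfies
\begin{equation}
 \min\left\{\tfrac12D(\theta\|c_0),\;D(\theta\|c_1)\right\}>\ln\frac{c_1}{g^2}.
 \label{eq_condition}
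\end{equation}

When $\mathcal E=\nu=0$, we have $c_0=0$, $c_1=\eta$ and $g=\eta v$. Since $D(\theta\|\eta)\to-\ln(1-\eta)$ as $\theta\to0$, a small $\theta>0$ satisfies Eq.~\eqref{eq_condition} as soon as
\begin{equation}
 \eta>\frac1{1+v^2}.
\end{equation}
With this $\theta$ fixed, the strict inequality~\eqref{eq_condition} persists for small $\mathcal E$ and $\nu$, because $D(\theta\|c_0)\to\infty$ as $c_0\to0$. Hence, \emph{for every $\eta>1/2$, the protocol corrects nonzero values of $\mathcal E$, $\nu$ and $1-v$ simultaneously.}

\section{Performances}
\label{sec_perf}

Table~\ref{tab} lists values of the closed-form bound~\eqref{eq_main}. At $\eta=0.95$, about 15 photons in 150 modes give an error below $0.3\%$. The next three rows lie beyond the static thresholds of Refs.~\cite{Hilaire2021}, \cite{Ewert2016} and~\cite{Bartolucci2025}, respectively. In a two-way QR, the threshold $\eta=1/2$ allows up to $6.0$~dB of loss between neighboring sources. These three earlier thresholds allow $1.8$, $3.0$ and $4.2$~dB.

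\begin{table}
\caption{The bound~\eqref{eq_main}, rounded up, for number-resolving detectors. A logical qubit occupies $mN$ modes and contains about $mNp$ photons. The parameters are not optimized.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\eta$&$m$&$p$&$N$&$mNp$&bound on $\epsilon$\\ \hline
0.95&3&0.1&50&15&$2.3\times10^{-3}$\\
0.80&5&0.05&200&50&$1.2\times10^{-2}$\\
0.70&8&0.01&5000&400&$1.3\times10^{-2}$\\
0.60&16&$10^{-4}$&$10^8$&$1.6\times10^5$&$1.3\times10^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

The tolerance to errors follows from Eq.~\eqref{eq_condition}. Take $v=1$. For $\eta=0.95$, $\mathcal E=3\%$, $\nu=0$ and $\theta=1/2$, its two sides are $0.39$ and $0.27$. For $\eta=0.6$, $\mathcal E=\nu=10^{-6}$ and $\theta=0.11$, they are $0.52$ and $0.51$. Both points are therefore correctable.

At fixed $\eta>1/2$, the choice~\eqref{eq_choice} uses a number of modes that is polynomial in $1/\epsilon$. Concatenation with an outer code does better and keeps the measurement static. Whenever Eq.~\eqref{eq_condition} holds, it performs $k$ logical BSMs with total error $\epsilon$ using $O(k+\log(1/\epsilon))$ modes and photons (Appendix~\ref{app_outer}). The logarithmic dependence is optimal for ancilla-free linear optics.

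These gains have costs. The code sizes required by Eq.~\eqref{eq_main} grow at least exponentially in $1/(2\eta-1)$, so the protocol is not practical close to the threshold. Loss causes rare unheralded errors, all counted in $\epsilon$, where the tree protocols have heralded failures. The relative optical phase of the two parties must also be stable during a codeword, although its value need not be known (Appendix~\ref{app_phase}).

Finally, the protocol does not use dual-rail qubits. Some departure from the usual setting is necessary: with dual-rail qubits measured in fixed pairs, no code and no measurement tolerates more than 38.2\% loss (Appendix~\ref{app_bounds}). We do not know whether larger static interferometers can beat that value with dual-rail qubits.

We have shown that the 50\% loss tolerance of the dynamic protocol of Ref.~\cite{Hilaire2021} can be obtained, together with error correction, from one fixed beam splitter. Feed-forward can thus affect the resources that a logical BSM needs, but not its optimal loss threshold. A natural next question is whether a static protocol can approach this threshold with an overhead polynomial in $1/(2\eta-1)$.

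\appendix

\section{Generating the logical states with two matter qubits}
\label{app_generation}

We adapt the sequential emission schemes of Refs.~\cite{Lindner2009,Buterakos2017}, and take the matter-qubit operations to be ideal. We use a memory qubit $Q_0$ and an emitter $Q_1$. When driven, $Q_1$ emits one photon into the current time bin if it is in $\ket1$ and nothing if it is in $\ket0$, and it remains in the same state. One block is produced by the following sequence.
\begin{enumerate}
 \item Prepare $Q_1$ in $\sqrt{1-p}\ket0+\sqrt p\ket1$.
 \item Apply a CNOT gate from $Q_1$ to $Q_0$.
 \item Drive $Q_1$ in $m$ successive time bins.
 \item Measure $Q_1$ in the $X$ basis, with outcome $r=\pm1$.
\end{enumerate}
If $Q_0$ is in the $X$ eigenstate $\ket\sigma$, the state after step 3 is
\begin{equation}
 \ket\sigma\left(\sqrt{1-p}\ket0\ket\circ+\sigma\sqrt p\ket1\ket\bullet\right).
\end{equation}
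Step 4 turns it into $\ket\sigma\ket{\phi_{r\sigma}}/\sqrt2$. The sign $r$ is a known $\pi$ phase on one mode of the block. It needs no optical correction, since it is undone by multiplying the vote $W_j$ by $r_jr_j'$.

Starting from $Q_0$ in $\ket0$, $N$ rounds produce the state~\eqref{eq_omega} with $R=Q_0$. For a logical Bell pair, we run $2N$ rounds and measure $Q_0$ in the $Z$ basis. By Eq.~\eqref{eq_code}, the photons are left in a state proportional to either $\ket{0_L1_L}+\ket{1_L0_L}$ or $A_0^2\ket{0_L0_L}+A_1^2\ket{1_L1_L}$. The former is a Bell state, and the latter has fidelity $1/(1+\lambda^2)$ with one.

\section{Entanglement swapping with the sparse encoding}
\label{app_encoding}

The channel, the detection and the decoder together define a POVM $\{E_{xz}\}$ on the two logical qubits. Suppose that each party holds
\begin{equation}
 \ket\Omega=(\ket0_R\ket{0_L}+\ket1_R\ket{1_L})/\sqrt2 .
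\end{equation}
The outcome $(x,z)$ leaves $RR'$ in the unnormalized state $E_{xz}^{\mathsf T}/4$. The Bell projectors are real, so the mean fidelity with the announced Bell state is $\frac14\sum_{x,z}\bra{B_{xz}}E_{xz}\ket{B_{xz}}=1-\epsilon$.

The values of $A_0$ and $A_1$ follow from $A_0^2+A_1^2=1$ and $A_0^2-A_1^2=\braket{\phi_+}{\phi_-}^N=\lambda$. Inserting Eq.~\eqref{eq_code} into Eq.~\eqref{eq_omega} gives
\begin{equation}
 |\tilde\Omega\rangle=A_0\ket0_R\ket{0_L}+A_1\ket1_R\ket{1_L}.
\end{equation}
This is $\ket{\phi_+}^{\otimes N}$ with the parity of the number of filled blocks copied into $R$, as stated in the main text. Moreover,
\begin{equation}
 |\langle\Omega|\tilde\Omega\rangle|^2=\frac{1+\sqrt{1-\lambda^2}}2\ge1-\frac{\lambda^2}2 .
\end{equation}
The states $\ket\Omega^{\otimes2}$ and $|\tilde\Omega\rangle^{\otimes2}$ thus have squared overlap at least $1-\lambda^2$, and trace distance at most $\lambda$. The infidelity is the probability that a Bell measurement of $RR'$ disagrees with $(x,z)$. It therefore changes by at most $\lambda$ when one state is replaced by the other.

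\section{Error analysis}
\label{app_error}

\subsection{Statistics of one site}

Without depolarization, the POVM element for no click at a site is $(1-\nu)^2(1-\eta)^{\hat n+\hat n'}$, where $\hat n$ and $\hat n'$ are the input photon numbers. It is diagonal in the number basis, and stays so under depolarization, which flips each photon number with probability $\mathcal E$. The factor $(1-\eta)^{\hat n}$ then averages to $1-\eta\mathcal E$ for an empty mode and to $1-\eta+\eta\mathcal E$ for an occupied one. This gives $c_0$ and $c_1$ in Eq.~\eqref{eq_site}.

Let $S$ be the operator on the two input qubits whose expectation value is the mean of $s$. We first take $\mathcal E=0$. Then $S$ conserves $\hat n+\hat n'$. It also anticommutes with $Z'$, because a $\pi$ phase on the second input exchanges the two detectors. Its only nonzero matrix elements thus connect $\ket{01}$ and $\ket{10}$.

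In this one-photon sector, a detected photon gives the sign of its output port, unless the other detector has a dark count. A lost photon gives zero on average. Hence $S$ is $\eta(1-\nu)$ times the difference between the photon numbers in the two output ports. For wave packets of overlap $v$, this difference is $v(\ketbra{01}{10}+\ketbra{10}{01})=v(XX'+YY')/2$. Depolarization multiplies each Pauli operator by $1-2\mathcal E$, so in general
\begin{equation}
 S=g\,(\ketbra{01}{10}+\ketbra{10}{01}).
 \label{eq_S}
\end{equation}
On $(\ket{01}+\ket{10})/\sqrt2$, the mean of $s$ is $g$ and the click probability is $c_1$. Since $s\ne0$ requires a click, $g\le c_1$.

\subsection{Errors on the logical outcomes}

Set $\Gamma=g^2/c_1$, so that $\Gamma\le c_1\le1$. Assume Eq.~\eqref{eq_condition}, and pick a finite $\Lambda$ strictly between its two sides. We choose $p=e^{-\Lambda m}$, with $m$ large enough that $p\le1/2$. Then
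\begin{equation}
 p\le\Gamma^m\le c_1^m,
 \label{eq_p_small}
\end{equation}
and $p/\Gamma^m$ decays exponentially with $m$.

The references fail to be in $\ket{B_{xz}}$ only if $Z_RZ_{R'}\ne z$ or $X_RX_{R'}\ne x$. We bound these two probabilities for the state~\eqref{eq_omega}.

The outcome $z$ depends only on which sites click. The corresponding POVM is diagonal in the number basis, so the fillings can be treated as classical. The number of clicking sites in a block with $k_j=k$ is binomial, with parameters $m$ and $c_k$. By the Chernoff bound,
\begin{equation}
 \begin{aligned}
 \mathrm{Pr}[\hat k_j=1|k_j=0]&\le e^{-mD(\theta\|c_0)}\le p^2,\\
 \mathrm{Pr}[\hat k_j=0|k_j=1]&\le e^{-mD(\theta\|c_1)}\le p .
 \end{aligned}
 \label{eq_chernoff}
\end{equation}
Counting every block with $k_j=2$ as an error, we find
\begin{equation}
 \mathrm{Pr}[Z_RZ_{R'}\ne z]\le N(p^2+2p\cdot p+p^2)=4Np^2 .
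 \label{eq_z_error}
\end{equation}

For the outcome $x$, we condition on $X_R=\sigma$ and $X_{R'}=\sigma'$. The blocks are then in the product state $\ket{\phi_\sigma}\ket{\phi_{\sigma'}}$, and the votes are independent and identically distributed. A nonzero product $\prod_is_{j,i}$ requires $m$ clicks and so implies $\hat k_j=1$. Thus $W_j=\prod_is_{j,i}$ in all cases, and its mean is the expectation value of $S^{\otimes m}$. By Eq.~\eqref{eq_S}, this operator annihilates $\ket{\circ\circ}$ and $\ket{\bullet\bullet}$, and exchanges $\ket{\bullet\circ}$ and $\ket{\circ\bullet}$ with a factor $g^m$. Therefore,
\begin{equation}
 \langle W_j\rangle=2p(1-p)\,g^m\sigma\sigma' .
 \label{eq_mean}
\end{equation}
Separating the cases $k_j=0,1,2$ and using Eqs.~\eqref{eq_p_small} and~\eqref{eq_chernoff}, we also have
\begin{equation}
 \mathrm{Pr}[W_j\ne0]\le p^2+2pc_1^m+p^2\le4pc_1^m .
 \label{eq_variance}
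\end{equation}

Let $w_\pm=\mathrm{Pr}[W_j=\pm\sigma\sigma']$. The last two equations give $w_+-w_-\ge pg^m$ and $w_++w_-\le4pc_1^m$. By Markov's inequality,
\begin{equation}
 \begin{aligned}
 \mathrm{Pr}\Big[\sigma\sigma'\sum_jW_j\le0\Big]&\le\inf_{t\ge0}\big\langle e^{-t\sigma\sigma'W_j}\big\rangle^N\\
 &=\big[1-(\sqrt{w_+}-\sqrt{w_-})^2\big]^N,
 \end{aligned}
\end{equation}
where
\begin{equation}
 (\sqrt{w_+}-\sqrt{w_-})^2\ge\frac{(w_+-w_-)^2}{2(w_++w_-)}\ge\frac{p\,\Gamma^m}8 .
\end{equation}
Adding Eq.~\eqref{eq_z_error} and $\lambda\le e^{-2Np}$, we arrive at
\begin{equation}
 \epsilon\le4Np^2+2e^{-Np\Gamma^m/8}.
\end{equation}
We finally choose an even $N$ with $m\le Np\,\Gamma^m\le2m$. Then $\epsilon\le8mp/\Gamma^m+2e^{-m/8}$, which tends to zero as $m\to\infty$.

\section{Protocol without a phase reference}
\label{app_phase}

Suppose that all the modes of the second party carry the same unknown phase $\varphi$. This leaves $z$ and Eq.~\eqref{eq_variance} unchanged, and multiplies Eq.~\eqref{eq_mean} by $\cos m\varphi$.

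Each party now appends $N$ pilot blocks in the state $\ket{\phi_+}$, which are ignored when computing $z$. In half of the code blocks and half of the pilot blocks, the second party adds a fixed $\pi/2$ phase to one mode. For these blocks, $\cos m\varphi$ is replaced by $-\sin m\varphi$.

Let $\vec u\in\mathbb R^2$ contain the sums of the votes over the two halves of the code blocks, and let $\vec u_0$ be its analog for the pilot blocks. With the parameters of Appendix~\ref{app_error},
\begin{equation}
 \langle\vec u\rangle=\sigma\sigma'\langle\vec u_0\rangle,\qquad
 \langle\vec u_0\rangle=M(\cos m\varphi,-\sin m\varphi),
\end{equation}
where $M=Np(1-p)g^m\ge Npg^m/2$. We output $x=\operatorname{sign}(\vec u\cdot\vec u_0)$.

If each vector is within $M/2$ of its mean, it makes an angle of at most $30^\circ$ with it, and so $x=\sigma\sigma'$. By Eq.~\eqref{eq_variance}, each vector has a mean squared deviation of at most $4Npc_1^m$. Chebyshev's inequality then gives
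\begin{equation}
 \mathrm{Pr}[x\ne\sigma\sigma']\le2\,\frac{4Npc_1^m}{(M/2)^2}\le\frac{128}{Np\,\Gamma^m}\le\frac{128}m ,
\end{equation}
uniformly in $\varphi$. The condition~\eqref{eq_condition}, and with it the threshold $1/2$, is unchanged.

\section{Concatenated protocol}
\label{app_outer}

We use the existence of good Calderbank-Shor-Steane codes~\cite{Calderbank1996}. There are constants $\kappa,\tau>0$ such that, for all large $L$, some such code encodes at least $\kappa L$ qubits into $L$ qubits with distance at least $2t+1$, where $t\ge\tau L$.

We encode each of the $L$ qubits in a sparse code of fixed size, whose error $\epsilon_0$ satisfies $4\epsilon_0\le8^{-1/\tau}$. This is possible whenever Eq.~\eqref{eq_condition} holds. The static protocol is applied to each of the $L$ pairs.

A product of Bell states of the outer logical qubits is a superposition of products of inner Bell states, labeled by strings $(\vec x,\vec z)$. These strings satisfy the parity checks of the outer code, and their parities on the supports of the logical operators are the outer Bell labels. Two valid strings with different logical parities differ in at least $2t+1$ positions. Nearest-codeword decoding of the reported strings is therefore correct if at most $t$ inner outcomes are wrong.

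The inner errors need not be stochastic, so we use a fault-path expansion in amplitudes, as in Ref.~\cite{Terhal2005}. Let $V$ be an isometric dilation of one inner measurement, including its noise. Let $P_{xz}$ project its output register onto $(x,z)$, and write $V=G+F$ with
\begin{equation}
 G=\sum_{x,z}P_{xz}V\ketbra{B_{xz}}{B_{xz}} .
\end{equation}
The $P_{xz}$ are mutually orthogonal, so $\|G\|\le1$. By Eq.~\eqref{eq_eps}, $\|F\|^2\le\Tr F^\dagger F=4\epsilon_0$.

Now expand $V^{\otimes L}=(G+F)^{\otimes L}$. Since $G$ reports the true label, a term with at most $t$ factors $F$ has no component on a wrong decoded answer. There are at most $2^L$ other terms, each of norm at most $(4\epsilon_0)^{(t+1)/2}$. For every outer Bell input, the probability of any wrong outcome is thus at most
\begin{equation}
 4^L(4\epsilon_0)^{t+1}\le2^{-L}.
\end{equation}
Taking $L=O(k+\log(1/\epsilon))$ proves the claim of Sec.~\ref{sec_perf}, because each party uses $LNm$ modes, with at most one photon in each. Preparing the outer code requires additional matter qubits.

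Conversely, consider any ancilla-free linear-optical BSM with photon counting, with $\bar n$ photons per party on average. The event that no photon arrives has the POVM element $(1-\eta)^{\hat n_{\rm tot}}\otimes(1-\eta)^{\hat n'_{\rm tot}}$. By convexity, its probability is at least $(1-\eta)^{2\bar n}$. It leaves $RR'$ in a product state, whose fidelity with a Bell state is at most $1/2$. Hence $\epsilon\ge(1-\eta)^{2\bar n}/2$, and $\bar n=\Omega(\log(1/\epsilon))$ for $\eta<1$.

\section{Upper bounds on the loss tolerance}
\label{app_bounds}

We follow the adversarial approach of Refs.~\cite{Lee2019,Hilaire2023}. We introduce a copy of the second party, with reference $R''$. Suppose that one can simulate two measurement stations at once, one between the first and second parties and one between the first party and the copy, each with exactly the statistics of the real protocol.

For any outcomes, let $\Pi'$ and $\Pi''$ be the announced Bell projectors on $RR'$ and $RR''$. They obey $\Pi'\Pi''\Pi'=\Pi'/4$, so $\|\Pi'+\Pi''\|\le3/2$. Averaging over the outcomes gives $2(1-\epsilon)\le3/2$, i.e., $\epsilon\ge1/4$.

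\paragraph*{Arbitrary protocols}
If the first party has $\eta\le1/2$, beam splitters can send a fraction $\eta$ of each of its modes to each station. This is such a simulation, for any encoding and any measurement. It gives the known no-cloning bound, and the same argument applies to the second party.

\paragraph*{Static pairwise protocols}
Suppose that each physical qubit is one photon in its own set of modes, as in the dual-rail encoding. Suppose also that the photons are divided in advance into groups, each made either of photons from a single party or of one photon from each party. Each group undergoes a fixed but otherwise arbitrary measurement. The static protocols of Refs.~\cite{Hilaire2021,Ewert2016} are of this kind.

A group belonging to the first party is attenuated and measured once, and the result is given to both stations. A group belonging to the second party or to its copy is attenuated and measured at its own station. For a pair, we choose independently among four actions on the photon of the first party.
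\begin{itemize}
 \item With probability $\eta^2$, it is measured at the first station together with its partner.
 \item With probability $\eta^2$, it is measured at the second station together with its partner.
 \item With probability $\eta(1-\eta)$, both partners are discarded, the photon is measured alone, and the result is given to both stations.
 \item With probability $1-\eta-\eta^2$, it is discarded.
\end{itemize}
Whenever a station receives neither this photon nor its result, it keeps its own partner photon with probability $\eta$ and measures what it has.

Each station then sees both photons with probability $\eta^2$, either one alone with probability $\eta(1-\eta)$, and none otherwise, as in the real protocol. The simulation exists if $\eta+\eta^2\le1$. Hence $\epsilon\ge1/4$ for all such protocols when $\eta\le(\sqrt5-1)/2$. This is the value that Ref.~\cite{Bartolucci2025} reports as achievable. The sparse code escapes the bound because a mode that is empty has no photon to lose.

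\begin{thebibliography}{99}
\bibitem{Azuma2015} K. Azuma, K. Tamaki, and H.-K. Lo, Nat. Commun. \textbf{6}, 6787 (2015).
\bibitem{Ewert2016} F. Ewert, M. Bergmann, and P. van Loock, Phys. Rev. Lett. \textbf{117}, 210501 (2016).
\bibitem{Bartolucci2023} S. Bartolucci \emph{et al.}, Nat. Commun. \textbf{14}, 912 (2023).
\bibitem{Calsamiglia2001} J. Calsamiglia and N. L\"utkenhaus, Appl. Phys. B \textbf{72}, 67 (2001).
\bibitem{Grice2011} W. P. Grice, Phys. Rev. A \textbf{84}, 042331 (2011).
\bibitem{Hilaire2023} P. Hilaire, Y. Castor, E. Barnes, S. E. Economou, and F. Grosshans, PRX Quantum \textbf{4}, 040322 (2023).
\bibitem{Hilaire2021} P. Hilaire, E. Barnes, S. E. Economou, and F. Grosshans, \emph{Error-correcting entanglement swapping using a practical logical photon encoding}, arXiv:2101.11082.
\bibitem{Bell2023} T. J. Bell, L. A. Pettersson, and S. Paesani, PRX Quantum \textbf{4}, 020328 (2023).
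\bibitem{Ralph2005} T. C. Ralph, A. J. F. Hayes, and A. Gilchrist, Phys. Rev. Lett. \textbf{95}, 100501 (2005).
\bibitem{Ewert2017} F. Ewert and P. van Loock, Phys. Rev. A \textbf{95}, 012327 (2017).
\bibitem{Lee2019} S.-W. Lee, T. C. Ralph, and H. Jeong, Phys. Rev. A \textbf{100}, 052303 (2019).
\bibitem{Bartolucci2025} S. Bartolucci \emph{et al.}, \emph{Comparison of schemes for highly loss tolerant photonic fusion based quantum computing}, arXiv:2506.11975.
\bibitem{Reiss2026} S. D. Rei{\ss} and P. van Loock, arXiv:2601.08820.
\bibitem{Goodenough2026} K. Goodenough, A. Landahl, J. Lee, A. Russo, and K. Thompson, arXiv:2609.02559.
\bibitem{Oe2026} I. Oe, S. Endo, and R. Asaoka, arXiv:2606.22832.
\bibitem{Kumar2026} S. Kumar, S. D. Rei{\ss}, P. van Loock, and S. Barz, arXiv:2609.10698.
\bibitem{Cabrillo1999} C. Cabrillo, J. I. Cirac, P. Garc\'ia-Fern\'andez, and P. Zoller, Phys. Rev. A \textbf{59}, 1025 (1999).
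\bibitem{Duan2001} L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature \textbf{414}, 413 (2001).
\bibitem{Lucamarini2018} M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, Nature \textbf{557}, 400 (2018).
\bibitem{Leung1997} D. W. Leung, M. A. Nielsen, I. L. Chuang, and Y. Yamamoto, Phys. Rev. A \textbf{56}, 2567 (1997).
\bibitem{Cochrane1999} P. T. Cochrane, G. J. Milburn, and W. J. Munro, Phys. Rev. A \textbf{59}, 2631 (1999).
\bibitem{Lindner2009} N. H. Lindner and T. Rudolph, Phys. Rev. Lett. \textbf{103}, 113602 (2009).
\bibitem{Buterakos2017} D. Buterakos, E. Barnes, and S. E. Economou, Phys. Rev. X \textbf{7}, 041023 (2017).
\bibitem{Calderbank1996} A. R. Calderbank and P. W. Shor, Phys. Rev. A \textbf{54}, 1098 (1996).
\bibitem{Terhal2005} B. M. Terhal and G. Burkard, Phys. Rev. A \textbf{71}, 012336 (2005).
\end{thebibliography}

\end{document}
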